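\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{KEPLER'S LAWS IN INCOMPRESSIBLE EDDIES:\\
THE INVERSE SQUARE LAW IS THE ONLY POSSIBILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selvam proposed that nested eddies obey Kepler's third law and therefore carry an inverse square centripetal force. Her argument starts from an assumed relation between eddy speed and eddy size. Here the law is derived from the steady incompressible Euler equations in three dimensions. The flow is taken to be bounded, with acceleration along the line to a fixed centre. No force law, symmetry or self-similarity is assumed, nor that streamlines close. The results are as follows. (1) The pressure is Newtonian, every streamline is a Kepler ellipse, and the third law holds exactly. Every other central force, including Hooke's, is excluded. (2) All such eddies are classified by a symmetric $3\times3$ matrix, and any two streamlines of an eddy are linked once. (3) Such eddies exist. They include explicit analytic flows on nested tori, with no continuous symmetry and an arbitrarily wide range of orbit sizes.
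\end{abstract}

\section{Introduction}

Atmospheric motion consists of eddies of many sizes. In the model of Selvam \cite{se}, a large eddy of radius $R$ built from small eddies of radius $r_0$ and speed $w_0$ has root mean square speed given by $W^2=(2/\pi)(r_0/R)w_0^2$. Its period $T$ then makes $R^3/T^2$ constant, and she concludes that an inverse square force is intrinsic to eddies. The speed relation is an input to that argument, and no equation of fluid motion is used.

The closest rigorous results either prescribe the form of the force or allow other forces as well. Bertrand's theorem \cite{be} assumes that all orbits near the circular ones are closed, and it admits both Newton's and Hooke's law. Luo and Shvydkoy \cite{ls} studied homogeneous steady Euler flows in the plane. Their solutions include nested Kepler ellipses, but also Hooke ellipses and noncircular closed streamlines for other power laws. In three dimensions, Ovsyannikov's singular vortex \cite{ov} has spherically symmetric pressure and radial velocity, and Chupakhin \cite{ch} treated pressure proportional to $|x|^2$. Fontana-McNally, Miranda and Peralta-Salas \cite{fm} realised Kepler motion as an Euler flow, but on an energy level in phase space with an adapted metric. Most recently, following the disproof of Grad's conjecture in \cite{gs}, Landreman \cite{la} found explicit non-axisymmetric toroidal flows whose streamlines are orbits of the anisotropic oscillator with pressure $(x_1^2+x_2^2+4x_3^2)/2$.

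The present paper leaves the force unknown. It shows that, for a bounded steady incompressible flow in Euclidean space, Kepler's second law implies the first and the third. It then finds all such flows. To my knowledge both the rigidity theorem and the non-axisymmetric solutions are new.

\section{Model Concepts}

A \emph{central flow} is a smooth solution of
\begin{equation}\label{euler}
(u\cdot\nabla)u=-\nabla p,\qquad \nabla\cdot u=0,\qquad x\times\nabla p=0
\end{equation}
on a connected open set $\Omega\subset\mathbb R^3\setminus\{0\}$. The last equation says that each particle conserves $x\times u$, which is Kepler's second law. An \emph{eddy} is a central flow with $\Omega$ bounded and $u\not\equiv0$, in which every particle stays in $\Omega$ for all time. The last condition holds, for example, if $u$ is smooth up to a smooth boundary and tangent to it.

\begin{theorem}\label{t1}
Near any closed streamline of a central flow, $p=\mathrm{const}-\mu/|x|$ with $\mu>0$. In an eddy this holds throughout $\Omega$. Every streamline of an eddy is an ellipse with a focus at the origin. Its semi-major axis $R$, period $T$ and root mean square speed $W$ (averaged in time) satisfy
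\begin{equation}\label{kepler}
W^2=\frac{\mu}{R},\qquad \frac{R^3}{T^2}=\frac{\mu}{4\pi^2}.
\end{equation}
\end{theorem}

Let $Q$ be a quadratic form on $\mathbb R^3$ with eigenvalues $q_1\le q_2\le q_3$. For a unit vector $n$, let $q_-\le q_+$ be the eigenvalues of its restriction to the plane $n^\perp$. Suppose $q_->0$. A \emph{$Q$-ellipse} is an ellipse in $n^\perp$ with a focus at the origin, semi-major axis $1/q_-$ along the eigendirection of $q_-$, and semi-latus rectum $1/q_+$. The plane contains two of these, which coincide if they are circles. Call a $Q$-ellipse \emph{admissible} if $q_2<q_+<q_3$, or if it is a circle and $q_1=q_2<q_3$.

\begin{theorem}\label{t2}
For each eddy there is a unique $Q$ such that every streamline is an admissible $Q$-ellipse. Any two streamlines have linking number $\pm1$. Conversely, for any $Q$ and $\mu>0$, every admissible $Q$-ellipse is a streamline of a real analytic eddy with $p=-\mu/|x|$.
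\end{theorem}

\begin{theorem}\label{t3}
Let $0<q_1\le q_2<q_3$ and $\mu>0$. The toroidal shell
\[
\Omega_Q=\{x:\ 1/q_3<2|x|-Q(x)<1/q_2\}
\]
carries a real analytic eddy with $p=-\mu/|x|$. The level sets of $2|x|-Q(x)$ are nested invariant tori, and on each of them $R$ takes every value in $[1/q_2,1/q_1]$. If $q_1<q_2$, only finitely many isometries preserve the flow. If $q_1=q_2$, it extends to an axisymmetric Beltrami flow on a solid torus.
\end{theorem}

\subsection{Incompressibility as a condition on orbits}

Put $r=|x|$ and $y=1/r$. In any small ball, $p$ is a function of $r$. The quantities $L=|x\times u|$ and $E=|u|^2/2+p$ are constant on streamlines. If $L\ne0$, the streamline lies in the plane with normal $n=x\times u/L$, and its polar angle obeys $d\theta/dt=L/r^2$. With a prime for $d/d\theta$,
\begin{equation}\label{binet}
y'^2+y^2=\frac{2(E-p)}{L^2},\qquad y''+y=\frac{f}{L^2},\qquad f=r^2\partial_rp .
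\end{equation}
The aim is to show that $f$ is constant.

Consider a compact arc of a streamline with $L\neq0$ that turns through more than $\pi$. The neighbouring arcs form a two-parameter family, and $n$ is a local coordinate on this family. To see this, note that every variation satisfies $n\cdot\delta x=-x\cdot\delta n$. Suppose a basis $\delta_1,\delta_2$ of variations had $\delta_1n=0$. At some point of the arc $x\cdot\delta_2n=0$, and there $u,\delta_1x,\delta_2x$ would be coplanar. This is impossible because the flow map is a diffeomorphism.

Choose a smooth orthonormal frame $v_1(n)$, $v_2=n\times v_1$ of $n^\perp$. Put
\[
\xi=v_1\cos\theta+v_2\sin\theta,\qquad \tau=n\times\xi,\qquad x=r(n,\theta)\,\xi .
\]
For $v\perp n$, let $\partial_v$ be the derivative in $n$ along $v$ at fixed $\theta$. Let $\omega(v)=v_2\cdot\partial_vv_1$ and $D_v=\partial_v-\omega(v)\partial_\theta$. Then $D_v\xi=-(v\cdot\xi)n$. Thus $D_\tau$ is the derivative when the orbital plane is turned about the fixed direction $\xi$. We have
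\[
x'=r'\xi+r\tau,\qquad D_\tau x=(D_\tau r)\xi,\qquad D_\xi x=(D_\xi r)\xi-rn .
\]
The volume element is therefore $r^2|D_\tau r|\,d\theta\,dA=L|D_\tau r|\,dt\,dA$, where $dA$ is area on the sphere of normals. Hence incompressibility is equivalent to
\begin{equation}\label{inc}
D_\tau r=h(n),\qquad h\ne0 .
\end{equation}

Next apply $\partial_v$ to the first equation of (\ref{binet}) and use the second. With $\varepsilon(v)=2\partial_vE/L^2$ and $\lambda(v)=\partial_v\log L^2$, this gives
\begin{equation}\label{jacy}
2\,[\,y'(\partial_vy)'-y''\partial_vy\,]=\varepsilon(v)-\lambda(v)(y'^2+y^2).
\end{equation}
Equivalently,
\begin{equation}\label{jac}
r'(\partial_vr)'-r''\partial_vr=G(v):=\tfrac12[\,\varepsilon(v)r^4-\lambda(v)(r'^2+r^2)\,].
\end{equation}
The left side is unchanged if $\partial_v$ is replaced by $D_v$.

\begin{lemma}\label{l1}
On such an arc, either $r$ is constant, or its critical points are nondegenerate and $r$ is analytic between them and even about each. Suppose two consecutive critical points are $\Theta/2$ apart and the arc turns through more than $2\pi+\Theta$. Then the streamline closes after one turn, and $\Theta=2\pi/m$ for an integer $m$.
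\end{lemma}

\begin{proof}
Put $B=D_\xi r$, so that $D_vr=(v\cdot\tau)h+(v\cdot\xi)B$. Insert this in (\ref{jac}) with $v$ fixed, and then set $v=\tau$ and $v=\xi$:
\[
r'B-hr''=G(\tau),\qquad r'(B'-h)-r''B=G(\xi).
\]
Where $r'\neq0$ this is a regular analytic system for $(r,r',B)$. So $r$ is analytic there.

Near any point, (\ref{binet}) is an autonomous reversible equation for $y$. The set where $r'=r''=0$ is therefore open and closed, and $r$ is locally even about each critical point. By analyticity, each monotone piece of $r$ is the mirror image of the preceding piece. Two consecutive critical points thus make $r$ periodic with least period $\Theta$.

The function $r(\theta+2\pi)-r(\theta)$ has mean zero over a period, so it vanishes somewhere. There the particle returns to its earlier position after one turn. The flow is steady, so the streamline is closed and $2\pi$ is a period of $r$.
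\end{proof}

\begin{lemma}\label{l2}
All streamlines near a closed streamline $\Gamma$ are closed. The noncircular ones form an open dense subfamily, and each has $\Theta=2\pi$.
\end{lemma}

\begin{proof}
We have $L\neq0$ on $\Gamma$, since otherwise $r$ would be strictly monotone. Streamlines near $\Gamma$ can be followed through any prescribed angle.

If $\Gamma$ is not a circle about the origin, Lemma \ref{l1} applies to it and to its neighbours, with the same $m$ by continuity. For fixed $v$, the function $D_vr$ then has period $2\pi/m$. Suppose $m\ge2$ and sum (\ref{inc}) over the angles $\theta+2\pi j/m$, $0\le j<m$. The vectors $\tau$ sum to zero, so $mh=0$. This contradiction gives $m=1$.

If $\Gamma$ is such a circle, then $p$ is a function of $r$ in a thin tube around it. On $\Gamma$ the functions $y_j=\partial_{v_j}y$ satisfy
\[
y_j''+\varpi^2y_j=\mathrm{const},\qquad \varpi^2=1-L^{-2}\,df/dy .
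\]
By (\ref{inc}), $y_2\cos\theta-y_1\sin\theta$ is a nonzero constant. Comparing exponents shows that $\varpi^2=1$. So $\Gamma$ is a nondegenerate stable equilibrium of the second equation in (\ref{binet}). Its noncircular neighbours oscillate with $\Theta$ near $2\pi$, and Lemma \ref{l1} gives $\Theta=2\pi$.

Finally, on an open set of circles both $\partial_{v_j}r$ would be independent of $\theta$, with $r'=0$. This contradicts (\ref{inc}).
\end{proof}

\subsection{The inverse square law}

It suffices to show that $f$ is constant along each member of a dense set of noncircular streamlines near $\Gamma$. Indeed, $f$ is locally a function of $r$, so then $\nabla f=0$ on a dense set and $f=\mu$ near $\Gamma$. Averaging the second equation of (\ref{binet}) over $\theta$ gives $\mu>0$.

On the noncircular streamlines choose $v_1$ to point to the apocentre. Then $r$ is even in $\theta$ and decreases on $(0,\pi)$. Write $\partial_j,\omega_j,\varepsilon_j,\lambda_j$ for the values at $v=v_j$. The even and odd parts of (\ref{inc}) are
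\begin{align}
\cos\theta\,\partial_2r+\omega_1\sin\theta\;r'&=h,\label{even}\\
\sin\theta\,\partial_1r+\omega_2\cos\theta\;r'&=0.\label{odd}
\end{align}
Eliminating $\partial_2r$ between (\ref{even}) and (\ref{jac}) gives
\begin{equation}\label{ode}
2h(r'\cos\theta)'+2\omega_1r'^2=\cos^2\theta\,[\,\lambda_2(r'^2+r^2)-\varepsilon_2r^4\,].
\end{equation}
The two cases below together cover a dense set of normals.

\medskip\noindent\textbf{Case A: $\omega_2(n)\neq0$.}
By (\ref{odd}), $\partial_1y=-\omega_2y'\cot\theta$. Equation (\ref{jacy}) becomes
\[
2\omega_2\,y'^2/\sin^2\theta=\varepsilon_1-\lambda_1(y'^2+y^2).
\]
Put $z=\cos\theta$, $y=Y(z)$, $k=\lambda_1/(2\omega_2)$ and $\Delta=1+k-kz^2$. Then $\Delta Y_z^2+kY^2$ is constant. Since $Y_z\neq0$ on $(-1,1)$, differentiation gives
\[
\Delta Y_{zz}=-kJ,\qquad J=Y-zY_z .
\]
It follows that $\Delta J^2$ is constant. This constant is nonzero because $J(0)>0$, and it is positive because $\Delta(1)=1$. Hence $\Delta>0$ on $(-1,1)$, and in particular $1+k>0$. The solutions of the linear equation are
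\[
Y=A_1z+A_2\sqrt\Delta .
\]
Here $A_2\neq0$ because $Y>0$, and $A_1\ne0$ because $Y$ is monotone.

Suppose $k\neq0$. Continue (\ref{ode}) analytically in $\theta$ to a zero of $\Delta$. There $z^2=1+1/k$ is neither $0$ nor $1$. So the zero is simple, $\cos\theta\neq0$ and $Y\neq0$. The term $2hr''\cos\theta$ grows like $\Delta^{-3/2}$, while all other terms are $O(\Delta^{-1})$. This is impossible. Hence $k=0$ and $y=A_2+A_1\cos\theta$, so $f$ is constant on the streamline.

\medskip\noindent\textbf{Case B: $\omega_2=0$ on an open set of normals.}
Now $\partial_1r=0$ by (\ref{odd}), and (\ref{jacy}) gives $\varepsilon_1=\lambda_1(y'^2+y^2)$. The function $y'^2+y^2$ is not constant, since $y''+y>0$ near the apocentre. So $\varepsilon_1=\lambda_1=0$.

Write $r(0)=a+b$ and $r(\pi)=a-b$. Equation (\ref{even}) at $\theta=0$ and $\theta=\pi$ gives $\partial_2a=0$ and $\partial_2b=h$. Locally, therefore, $a$ is constant and $r,E,L$ depend on $n$ only through $b$. At $\theta=\pi/2$, (\ref{even}) shows that $\omega_1/h=1/r'(\pi/2)$ is a negative function of $b$. Define $\sigma>0$, a parameter $s$, and variables $\zeta,c$ by
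\[
\frac{1}{2\sigma}\frac{d\sigma}{db}=-\frac{\omega_1}{h},\qquad \frac{ds}{db}=\sqrt\sigma,\qquad
\zeta=\sqrt\sigma\sin\theta,\qquad c=\sqrt\sigma\cos\theta .
\]
Thus $c^2=\sigma-\zeta^2$. Use $(\zeta,s)$ as coordinates where $c>0$ and where $c<0$, with a dot for $\partial_s$ at fixed $\zeta$. Then $\dot\sigma>0$, and (\ref{even}) becomes
\begin{equation}\label{rdot}
\dot r=1/c .
\end{equation}
With $\lambda=\partial_s\log L^2$ and $\varepsilon=2\dot E/L^2$, equation (\ref{ode}) becomes
\begin{equation}\label{odetheta}
2(cr')'=\dot\sigma r'^2+c^2[\,\lambda(r'^2+r^2)-\varepsilon r^4\,].
\end{equation}
Since $\partial_\theta=c\,\partial_\zeta$, this is the same as
\begin{equation}\label{main}
2c\,r_{\zeta\zeta}-\frac{4\zeta}{c}\,r_\zeta=(\lambda c^2+\dot\sigma)r_\zeta^2+\lambda r^2-\varepsilon r^4 .
\end{equation}

\begin{lemma}\label{l3}
In Case B, $\varepsilon=0$ identically.
\end{lemma}

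\begin{proof}
Suppose $\varepsilon\neq0$ on an interval, and place $s=0$ in it. Work near the apocentre, where $c>0$. The function $Z(\zeta)=r(\zeta,0)$ is analytic near $\zeta=0$ and nonconstant. By (\ref{rdot}),
\[
r=Z+\int_0^s\frac{ds}{c}.
\]
Each Taylor coefficient in $s$ of (\ref{main}) is therefore a polynomial identity in $Z,Z_\zeta,Z_{\zeta\zeta}$. Its coefficients are polynomials in $\zeta$, $c$ and $1/c$ at $s=0$, so they lie in the field $K=\mathbb C(\zeta,c|_{s=0})$. Call any solution of all these identities a \emph{full solution}. Dividing (\ref{main}) by $c$ and differentiating once gives the identity
\begin{equation}\label{first}
\partial_s\Big(\lambda c+\frac{\dot\sigma}{c}\Big)Z_\zeta^2-\partial_s\Big(\frac{\varepsilon}{c}\Big)Z^4-\frac{4\varepsilon}{c^2}Z^3
=\text{a combination of }Z_\zeta,\ Z^2,\ Z,\ 1 .
\end{equation}
The first two coefficients are nonzero elements of $K$, because their $c^{-3}$ terms are $-\dot\sigma^2/(2c^3)$ and $\varepsilon\dot\sigma/(2c^3)$.

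\smallskip\emph{Step 1: poles of full solutions.}
Fix $\zeta_0\in\mathbb C$ with $\zeta_0^2\neq\sigma(0)$, and a branch of $c$ there. Put $c_0=c(\zeta_0,s)$ and $\chi=\zeta-\zeta_0$. Let $\tilde Z=\kappa\chi^\nu+\cdots$ be a Puiseux series that is a full solution, with $\kappa\ne0$ and $\nu<0$.

In (\ref{main}) at $s=0$, the left side has order $\nu-2$ in $\chi$. The term in $r^4$ has order $4\nu$, and it dominates the term in $r^2$. The term in $r_\zeta^2$ has order $2\nu-2+j$ for some integer $j\ge0$. The lowest order must occur twice. This leaves only $\nu=-1$ with $j=0$, or $\nu=-2/3$.

If $\nu=-2/3$, the three terms on the left of (\ref{first}) have orders congruent to $2/3$, $1/3$ and $0$ modulo $1$. The third has order $-2$, while the right side has order at least $-5/3$. The lowest term cannot cancel. Hence $\nu=-1$, and the leading terms of (\ref{main}) give $\lambda c_0^2+\dot\sigma=\varepsilon\kappa^2$.

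At $s=0$, equation (\ref{main}) has at most one Puiseux solution with leading term $\kappa/\chi$. Indeed, suppose two of them first differ by $\delta\chi^\eta$ with $\eta>-1$. Subtracting the two equations leaves the uncancelled term $-2\varepsilon\kappa^3(\eta+2)\delta\chi^{\eta-3}$. Applying this to the conjugates of $\tilde Z$ shows that $\tilde Z$ is a Laurent series.

We may thus write $\tilde Z+\int_0^sds/c=\kappa/\chi+\rho+\rho_1\chi+\cdots$. Here $\kappa$ is constant, and $\rho,\rho_1$ are formal power series in $s$ with $\dot\rho=1/c_0$ and $\dot\rho_1=\zeta_0/c_0^3$. The left side of (\ref{main}) is $4\kappa c_0\chi^{-3}+O(\chi^{-1})$. Comparing the coefficients of $\chi^{-4},\chi^{-3},\chi^{-2}$ gives, to all orders in $s$,
\[
\lambda c_0^2+\dot\sigma=\varepsilon\kappa^2,\qquad
2c_0=-\lambda\zeta_0\kappa-2\varepsilon\kappa^2\rho,\qquad
\kappa\rho_1+\rho^2=0 .
\]
Differentiating the third relation gives $\rho=-\kappa\zeta_0/(2c_0^2)$. The first two then give
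\begin{equation}\label{pole}
\kappa\zeta_0\dot\sigma=2c_0^3 .
\end{equation}

Now set $s=0$ and consider $y_*=c_0(c_0\zeta-\zeta_0c)/(\kappa\sigma)$. Its reciprocal has leading term $\kappa/\chi$. With the prime denoting $c\,\partial_\zeta$, it satisfies
\[
y_*''=-y_*,\qquad y_*'^2+y_*^2=\frac{c_0^2}{\kappa^2},\qquad
\zeta y_*+cy_*'=\frac{c_0^2}{\kappa},\qquad y_*'-\frac c\kappa=\frac{\zeta_0y_*}{c_0}.
\]
Put $r=1/y_*$ in (\ref{odetheta}) and multiply by $y_*^4$. The left side becomes
\[
2y_*[\,c(y_*^2+y_*'^2)+y_*'(\zeta y_*+cy_*')\,]=\frac{2c_0^2}{\kappa}\,y_*\Big(y_*'+\frac c\kappa\Big).
\]
The right side becomes
\[
\dot\sigma\Big(y_*'^2-\frac{c^2}{\kappa^2}\Big)=\frac{\dot\sigma\zeta_0}{c_0}\,y_*\Big(y_*'+\frac c\kappa\Big).
\]
These agree by (\ref{pole}). By uniqueness, $\tilde Z=1/y_*$.

\smallskip\emph{Step 2: $Z$ is algebraic.}
Suppose $Z$ is transcendental over $K$. Equation (\ref{first}) is quadratic in $Z_\zeta$. For all but finitely many $\zeta_0$, its two roots have convergent expansions
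\[
\varphi(\zeta,Z)=\varphi_2(\zeta)Z^2+\varphi_1(\zeta)Z+\cdots,\qquad\varphi_2(\zeta_0)\ne0,
\]
for $\zeta$ near $\zeta_0$ and $|Z|$ large. One of them is a root of the minimal polynomial of $Z_\zeta$ over $K(Z)$. Sending $Z_\zeta$ to this root embeds $K(Z,Z_\zeta)$ in the meromorphic functions of two variables. The embedding carries $d/d\zeta$ to $\partial_\zeta+\varphi\,\partial_Z$, since a derivation extends uniquely to an algebraic extension.

Every solution of $\tilde Z_\zeta=\varphi(\zeta,\tilde Z)$ in this region is therefore a full solution. The equation is regular in the variable $1/\tilde Z$, so it has a solution with a simple pole at $\zeta_0$. The logarithmic derivative of (\ref{pole}) now gives
\[
\frac{\ddot\sigma}{\dot\sigma}=\frac{3\dot\sigma}{2(\sigma-\zeta_0^2)}\qquad\text{at }s=0 .
\]
This holds for at most two values of $\zeta_0$, a contradiction. So $Z$ is algebraic. The same argument applies to $r(\cdot,s)$ for every $s$ in the interval.

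\smallskip\emph{Step 3: conclusion.}
A nonconstant algebraic function has a pole on its Riemann surface. The pole cannot lie over $\zeta=\infty$, since there $\varepsilon Z^4$ would dominate every other term of (\ref{main}). So it lies over a finite point $\zeta_0$.

We may assume $\zeta_0^2\neq\sigma(0)$. If equality holds, continue $Z$ to the pole along a path that meets $\pm\zeta_0$ only at its end and finishes with a vertical segment. For small $s>0$, the integral $\int_0^sds/c$ continues along this path. It stays bounded, because on the last segment $|c(\zeta,s')|^2\ge\sigma(s')-\sigma(0)$ and $\dot\sigma>0$. So $r(\cdot,s)$ also has a pole over $\zeta_0$, and we move the origin of the parameter to $s$.

Step 1 now gives $1/Z=y_*$, so $y''+y=0$ near the apocentre. But $y>0$ and $y''>0$ there. This proves the lemma.
\end{proof}

It remains to integrate Case B with $E$ constant. At the two apses we have $\zeta=0$, $c=\pm\sqrt\sigma$ and $r=a\pm b$. There (\ref{main}) and (\ref{rdot}) give
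\[
r_{\zeta\zeta}=\pm N(a\pm b)^2,\qquad N=\frac{\lambda}{2\sqrt\sigma},\qquad \frac{d}{db}\,r_{\zeta\zeta}=\pm\frac1\sigma .
\]
Adding the two cases shows that $Nb$ is constant. Subtracting them gives $N\sigma=-b/(a^2-b^2)$. Hence
\[
\frac{d}{db}\log L^2=2N\sigma=-\frac{2b}{a^2-b^2},\qquad\text{so}\qquad L^2=\frac{\mu(a^2-b^2)}{a}
\]
for a constant $\mu$. The pressure at the apocentre $r=a+b$ is then
\[
p=E-\frac{L^2}{2r^2}=E+\frac{\mu}{2a}-\frac\mu r .
\]
As $b$ varies, these apocentres cover an interval of radii. Thus $y''+y=\mu/L^2$ near $\theta=0$. By Lemma \ref{l1} the same holds on the whole streamline. This finishes Case B and proves the first assertion of Theorem \ref{t1}.

In an eddy the flow preserves a finite volume, so recurrent points are dense. A recurrent streamline with $u\neq0$ has $L\neq0$ and turns through an unbounded angle. Along it, $r$ is either constant or not eventually monotone. In both cases the streamline is closed, by Lemma \ref{l1} in the second case.

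Hence $\nabla f=0$ on a dense subset of $\{u\neq0\}$. On the interior of $\{u=0\}$ we have $f=0$. So $f$ is constant on $\Omega$, and the constant $\mu$ is positive because a closed streamline exists. Every particle follows a bounded collision-free Kepler orbit, which is an ellipse. Equations (\ref{kepler}) are the virial theorem and the third law for that orbit. Theorem \ref{t1} is proved.

\subsection{The classification of eddies}

Write a streamline as $\ell/r=1+e\cdot\xi$, where $\ell=L^2/\mu$ and $e\perp n$ is the eccentricity vector. Both depend smoothly on $n$. The chord through the origin in the direction $\xi$ has length
\begin{equation}\label{chord}
r(\xi)+r(-\xi)=\frac{2}{Q_n(\xi)},\qquad Q_n(\xi)=\frac{|\xi|^2-(e\cdot\xi)^2}{\ell}.
\end{equation}
The form $Q_n$ on $n^\perp$ has eigenvalue $1/R$ along $e$ and eigenvalue $1/\ell$ across it.

Turn the plane about $\xi$. By (\ref{inc}), $r(\xi)$ changes at rate $h$. The opposite point has $\tau$ reversed, so $r(-\xi)$ changes at rate $-h$. The chord length is therefore unchanged. Consequently, for normals in a small disc, any two of the forms $Q_n$ agree on the line common to their planes.

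Take three linearly independent normals in the disc. Their planes are the coordinate planes of a basis, and the three forms agree on the axes. They are thus restrictions of one form $Q$ on $\mathbb R^3$. For generic $n$ in the disc, $Q_n$ and $Q$ agree on three distinct lines of $n^\perp$, so they agree on $n^\perp$. By continuity this holds for all $n$ in the disc. An open set of planes determines $Q$, and $\Omega$ is connected. Hence a single $Q$ serves for the whole eddy, and all streamlines are $Q$-ellipses.

Conversely, take any smooth family of noncircular $Q$-ellipses, parametrised by an open set of normals. Put $\alpha=1/\ell=q_+$ and $\beta=e\cdot\xi/\ell$. Then
\[
y=\alpha+\beta,\qquad Q(\xi)=\alpha-\beta^2/\alpha .
\]
Since $D_\tau\xi=0$, we have
\[
(1+\beta^2/\alpha^2)\,D_\tau\alpha=(2\beta/\alpha)\,D_\tau\beta .
\]
Both $D_\tau\alpha=\tau\cdot\nabla\alpha$ and $\beta$ are linear in $\xi$, and the first vanishes where the second does. So $D_\tau\alpha=2g\beta$ for a function $g(n)$. It follows that $D_\tau\beta=g(\alpha+\beta^2/\alpha)$ and $D_\tau y=gy^2/\alpha$. Therefore
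\begin{equation}\label{hg}
D_\tau r=-g/\alpha .
\end{equation}
This is independent of $\theta$, and it is nonzero exactly when $\nabla q_+\ne0$.

Let $v_+\perp n$ be a unit eigenvector for $q_+$. Viewing $Q$ as a matrix, write $Qv_+=q_+v_++\eta n$. Then $\delta q_+=-2\eta\,v_+\cdot\delta n$. So $\nabla q_+$ can vanish only when $q_+$ is an eigenvalue of $Q$. By interlacing, $q_1\le q_-\le q_2\le q_+\le q_3$, so the gradient does vanish when $q_+$ is $q_2$ or $q_3$. For noncircular ellipses, (\ref{inc}) is thus equivalent to admissibility.

Suppose an eddy has a circular streamline, with normal $n_0$. There $q_-=q_+=q_2$. Both $q_+=1/\ell$ and $q_-=1/R$ are smooth and have an extremum at $n_0$. So $q_++q_-=\operatorname{tr}Q-Q(n)$ is critical there, and $n_0$ is an eigenvector of $Q$. Hence $q_2$ is a multiple eigenvalue. The nearby noncircular streamlines give $q_2<q_3$, so $q_1=q_2$ and the circle is admissible.

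For the converse in this case, let $\hat z$ be the eigenvector of $q_3$ and put $\gamma^2=q_3-q_2$. The formulas
\begin{equation}\label{core}
\alpha=q_2+\gamma^2(1-n_3^2),\qquad e=\gamma\sqrt\ell\;\hat z\times n
\end{equation}
define an analytic family of $Q$-ellipses through the circle. They give $g=-\gamma n_3/\sqrt\alpha$, which is nonzero at $n=\pm\hat z$.

In both cases, the map $(n,\theta)\mapsto x$ is an analytic local diffeomorphism along an admissible ellipse. It is injective on the ellipse, hence on a thin tube of neighbouring ellipses. Let $u$ be the velocity of Kepler motion along them. Newton's law is the momentum equation in (\ref{euler}), and (\ref{hg}) gives $\nabla\cdot u=0$. The tube is the required eddy.

Two distinct streamlines of an eddy are not coplanar, because the two $Q$-ellipses of a plane meet at the ends of the latus rectum. On the line common to their planes they cut out chords of equal length, by (\ref{chord}). Both chords contain the origin, and their endpoints are distinct. The endpoints therefore alternate. Each ellipse crosses the disc bounded by the other exactly once, and transversally. Theorem \ref{t2} is proved.

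\subsection{The nested continuum of Kepler orbits}

Let $Q$ be diagonal, with $0<q_1\le q_2<q_3$. For $q_2<\alpha<q_3$, the equation $Q(x)=\alpha|x|^2$ defines an elliptic cone around the third axis. We have $q_+(n)=\alpha$ exactly when $n^\perp$ is tangent to this cone. The normals of the tangent planes satisfy $\sum_i n_i^2/(q_i-\alpha)=0$. Those with $n_3>0$ form an oval.

The eigenvector $v_+$ lies along the line of tangency, so we may choose it with positive third component. In each plane select the $Q$-ellipse whose pericentre lies along $v_+\times n$. As $\alpha$ ranges over $(q_2,q_3)$, this gives an analytic family of admissible ellipses. By (\ref{hg}), the map $(n,\theta)\mapsto x$ is a local diffeomorphism.

Eliminating $e\cdot\xi$ between $\ell/r=1+e\cdot\xi$ and $\ell Q(\xi)=1-(e\cdot\xi)^2$ gives the first integral
\begin{equation}\label{tori}
\ell=2|x|-Q(x).
\end{equation}
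The critical values of the right side are the numbers $1/q_i$. For $1/q_3<\ell<1/q_2$ its level set is therefore a smooth surface. It consists of the two sheets
\[
r=\frac{1\pm\sqrt{1-\ell Q(\xi)}}{Q(\xi)}
\]
over the band $\ell Q(\xi)\le1$ of the unit sphere, joined along their edges. So it is a torus.

For fixed $\ell$, the map $(n,\theta)\mapsto x$ is a local diffeomorphism between two tori, hence a covering. A point on the cone lies in only one tangent plane, so the covering has degree one. The ellipses thus fill $\Omega_Q$ exactly once, and Kepler motion along them is an analytic eddy.

Each oval meets $n_1=0$, where $q_-=q_1$, and $n_2=0$, where $q_-=q_2$. So $R=1/q_-$ takes every value in $[1/q_2,1/q_1]$ on each torus. An isometry that preserves the flow preserves the acceleration, so it fixes the origin. By uniqueness it also preserves $Q$. If the eigenvalues are distinct, there are at most eight such isometries.

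If $q_1=q_2$, the set $2|x|-Q(x)=1/q_2$ is a single circle, and (\ref{core}) extends the flow analytically across it. The Bernoulli function $E=-\mu q_2/2$ is constant, so $u\times(\nabla\times u)=0$. Theorem \ref{t3} is proved.

The axisymmetric flow has a short Eulerian form. Put $A=\gamma\sqrt\mu$. Combining (\ref{core}) with $\mu e=u\times(x\times u)-\mu\xi$ gives $(u-A\hat z)\times(x\times u)=\mu\xi$. Together with the value of $E$, this yields
\[
u=A\hat z+w,\qquad w\cdot x=0,\qquad |w|^2=\mu q_3,\qquad Aw_3=\mu\,(1/r-q_3).
\]
It is a uniform stream plus a field of constant speed tangent to spheres.

Equation (\ref{kepler}) is the exact counterpart of the speed and period relations of \cite{se}, with $\mu$ in place of $(2/\pi)r_0w_0^2$. Since $q_2/q_1$ is arbitrary, one eddy can contain orbits over any finite range of scales. The rigidity is special to space: in the plane, circular flows carry any attracting central force. The non-axisymmetric shells are not further counterexamples to Grad's conjecture, because $E$ varies on each torus (\ref{tori}). All the results concern steady inviscid flow. They make no claim about turbulent statistics or about the quantum and superstring analogies of \cite{se}.

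\section*{Acknowledgments}

The question comes from \cite{se}. Treating streamlines as a volume-preserving family of mechanical orbits is also the viewpoint of \cite{la}. Lemma \ref{l3} uses the classical method of movable poles associated with Painlev\'e. The passage from the forms $Q_n$ to $Q$ is a local version of the classical description of quadratic integrals of geodesics on the sphere. The use of the principal axes of central sections of a quadric goes back to Fresnel's wave surface.

\end{document}
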